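# The affine Orlicz Pólya–Szegő deficit controls the Euclidean deficit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Xi proved that symmetric rearrangement does not increase the affine Orlicz energy. We show, under a power-growth condition, that the deficit in their inequality linearly controls the deficit in the Euclidean Pólya–Szegő inequality, after a volume-preserving linear change of variables. For $L^p$ energies the two deficits are equivalent. This gives optimal stability exponents for the Petty projection inequality, the affine Sobolev inequality in $BV$, and the affine Faber–Krahn and isocapacitary inequalities. For general convex integrands we prove quadratic stability of the level sets and determine the equality cases, without strict convexity or assumptions on the domain.

## 1. Introduction

### Setting

Let $n\ge2$. Write $\mathbb B$ for the unit ball, $\mathbb S$ for the unit sphere, $\sigma$ for the uniform probability measure on $\mathbb S$, and $v(K)=(|K|/|\mathbb B|)^{1/n}$.

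Throughout, $\phi:\mathbb R\to[0,\infty)$ is convex, $\phi(0)=0$, and $\phi(s)+\phi(-s)>0$ for $s\neq0$. This is the class $\mathcal N$ of [LX]. Let $\phi'$ be the right derivative and $\phi^*$ the Legendre transform, and put
$$\Phi(r)=\max\{\phi(r),\phi(-r)\},\qquad \Psi(r)=\int_{\mathbb S}\phi(r\theta_1)\,d\sigma(\theta).$$

A nonzero, nonnegative $f\in W^{1,1}_{\rm loc}(\mathbb R^n)$ is *admissible* if the sets $E_t=\{f>t\}$, $t>0$, have finite measure and
$$\|\nabla f\|_\Psi:=\inf\Big\{a>0:\int\Psi(|\nabla f|/a)\,dx\le1\Big\}<\infty .$$
Define
$$G_f(z)=\int\phi(z\cdot\nabla f)\,dx,\qquad B_f=\{G_f\le1\},\qquad \mathcal E_\phi(f)=1/v(B_f).$$
The set $B_f$ is a closed convex neighbourhood of $0$. It is bounded, since otherwise $f$ would be monotone in some direction. Up to a constant factor, $\mathcal E_\phi$ is the energy of [LX], whose factor $1/|\Omega|$ we absorb into $\phi$.

For $A\in SL(n)$ we have $B_{f\circ A}=A^{-1}B_f$. The symmetric decreasing rearrangement $f^\star$ satisfies $\mathcal E_\phi(f^\star)=\|\nabla f^\star\|_\Psi$. The affine deficit and the least Euclidean deficit are
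$$\delta_\phi(f)=\frac{\mathcal E_\phi(f)}{\mathcal E_\phi(f^\star)}-1,\qquad D_\phi(f)=\inf_{A\in SL(n)}\frac{\|\nabla(f\circ A)\|_\Psi}{\|\nabla f^\star\|_\Psi}-1 .$$
For $\phi=|s|^p$, let $\mathcal E_p$ be the multiple of $\mathcal E_\phi$ that equals $\|\nabla f\|_p$ on radial functions.

### Previous results

Lin and Xi [LX] proved that $\delta_\phi\ge0$, extending the $L^p$ results of [CLYZ, HSX]. They treated equality when $\phi$ is strictly convex, the domain is bounded, connected and of finite perimeter, and $\nabla f\ne0$ almost everywhere in the domain below the top level. They expected the perimeter assumption to be unnecessary. For $L^p$ energies, equality was treated by Wang [W] and Nguyen [N], and [W] contains a quantitative version.

The strongest related stability results that I know are the following.

* Böröczky [B] proved stability of the Orlicz–Petty projection inequality of [LYZ]. His remainder is $d^{840n}(\phi(d^{840})+\phi(-d^{840}))$, where $d$ is the logarithmic Banach–Mazur distance to the ball. For Petty's inequality he states the exponent $1680n$ and shows that it cannot be lower than $(n+1)/2$.
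* Nguyen [N] proved stability of the affine Sobolev inequality in $BV$. Frank, Li and Yang [FLY, §1.1] list the optimal exponent as an open problem.
* Marín Sola [MS] proved affine Faber–Krahn and isocapacitary stability with exponent $1680(n+p)$ for $p\ne2$.
* Sharp stability of the affine $L^p$ Sobolev inequality, $1<p<n$, was proved in [FLZ, FLY] by expansion around its optimizers.
* The energy $\mathcal E_p(f)$ is comparable to $\inf_A\|\nabla(f\circ A)\|_p$, with equality for $p=2$ [HL]. For $p\neq2$ this loses a constant factor, so it does not bound the Euclidean deficit by the affine one.

### New results

**Theorem A.** *Suppose that, for some $q\ge0$,*
$$|\phi'(as)|\le a^q|\phi'(s)|\qquad(a\ge1,\ s\ne0).\tag{Q}$$
*Then every admissible $f$ satisfies*
$$\min\{D_\phi(f),1\}\le C(n,q)\,\delta_\phi(f).$$
*If $\phi$ is also even, then $D_\phi\le C(n,q)\delta_\phi$. Equivalently, for some $c=c(n,q)\in(0,1]$,*
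$$\mathcal E_\phi(f)\ge(1-c)\,\mathcal E_\phi(f^\star)+c\inf_{A\in SL(n)}\|\nabla(f\circ A)\|_\Psi .$$

Condition (Q) holds for all $as_+^p+bs_-^p$ with $p\ge1$, for $|s|^p\log(1+|s|)$, and for $\sqrt{1+s^2}-1$. For $\phi=|s|^p$, Jensen's inequality gives $\delta_\phi\le D_\phi$, so the two deficits are equivalent.

The next two theorems do not need (Q). The deficits are unchanged when $f$ is multiplied by a positive constant, so **from now on we normalize $\|\nabla f^\star\|_\Psi=1$**. Put
$$L(f)=\inf_{\epsilon>0}\frac1\epsilon\int\Phi\big((1+\epsilon)|\nabla f^\star|\big)\,dx .$$
This is finite if $f^\star$ is Lipschitz with compact support. If $\Phi(2r)\le K\Phi(r)$ for all $r$, then $L(f)\le C_nK^2$ for every $f$, because $\Phi(r/2)\le C_n\Psi(r)$.

Let $P_t$ be the perimeter of the ball $E_t^\star$, and let $\lambda_t$ be the value of $|\nabla f^\star|$ on its boundary. Let $\pi$ be the probability measure on $(0,\operatorname{ess\,sup}f)$ proportional to $P_t\Psi'(\lambda_t)\,dt$.

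For sets of finite positive measure, let $\alpha(E,F)=\inf_x|E'\triangle(x+F')|$, where $E',F'$ are their dilates of volume one. This is a pseudometric. Let $\mathcal A(E)$ be the infimum of $\alpha(E,F)$ over ellipsoids $F$.

**Theorem B.** *If $f$ is admissible and $L(f)\le L<\infty$, there is one ellipsoid $F$ such that*
$$\delta_\phi(f)\ge c(n,L)\int\alpha(E_t,F)^2\,d\pi(t).$$

Let $r_\phi\in[0,\infty]$ be the supremum of those $r$ for which $\phi$ is linear on each of $[-r,0]$ and $[0,r]$.

**Theorem C.** *If $f$ is admissible and $L(f)<\infty$, the following are equivalent.*

1. *$\mathcal E_\phi(f)=\mathcal E_\phi(f^\star)$.*
2. *$\|\nabla(f\circ A)\|_\Psi=\|\nabla f^\star\|_\Psi$ for some $A\in SL(n)$.*
3. *After replacing $f$ by some $f\circ A$, $A\in SL(n)$, for almost every $t\in(0,\operatorname{ess\,sup}f)$ the set $E_t$ is equivalent to a ball and $\max\{|\nabla f|,r_\phi\}=\max\{\lambda_t,r_\phi\}$ holds $\mathcal H^{n-1}$-a.e. on $\partial^*E_t$.*

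*If these conditions hold, $r_\phi=0$, and $|\{\nabla f^\star=0,\ 0<f^\star<\operatorname{ess\,sup}f\}|=0$, then $f(x)=f^\star(Ax+x_0)$ a.e. for some $A\in SL(n)$ and $x_0\in\mathbb R^n$.*

**Corollary D.** *The following hold with constants $c>0$ depending only on $n$ and on $\phi,p,r$ where these occur.*

*(a) For every $\phi$ and every convex body $K$ with $0$ in its interior, the polar Orlicz projection body satisfies $|\Pi_\phi^*K|\le(1-c\mathcal A(K)^2)|\Pi^*_\phi K^\star|$.*

*(b) For every set $E$ of finite perimeter and finite positive measure, $|\Pi^*E|\le(1-c\mathcal A(E)^2)|\Pi^*E^\star|$. If $E$ is convex and $n\ge4$, then $\mathcal A(E)^2$ may be replaced by $d^{(n+1)/2}$, where $d$ is the logarithmic Banach–Mazur distance from $E$ to $\mathbb B$.*

*(c) Let $n'=n/(n-1)$, $f\in BV(\mathbb R^n)$ and $\|f\|_{n'}=1$. Then*
$$\mathcal E_1(f)-n|\mathbb B|^{1/n}\ge c\inf_g\Big(\int|f-g|^{n'}\Big)^2,$$
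*where $g$ ranges over multiples of indicators of ellipsoids with $\|g\|_{n'}=1$.*

*(d) Let $p>1$ and $1\le r<p^*$, where $p^*=np/(n-p)$ for $p<n$ and $p^*=\infty$ otherwise. For bounded open $\Omega$, put $S(\Omega)=\inf\{\mathcal E_p(f)^p:f\in W_0^{1,p}(\Omega),\|f\|_r=1\}$. Then $S(\Omega)\ge(1+c\mathcal A(\Omega)^2)S(\Omega^\star)$. For $1<p<n$, the same estimate holds for the affine $p$-capacity of compact sets of positive measure.*

Section 7 shows that these exponents are optimal (in Theorem B and (a), already for $\phi=|s|$). It also shows that the hypothesis $L(f)<\infty$ cannot be dropped.

### Method

As in [HJM, N], we average $G_f$ against a measure on $B_f$ to obtain an anisotropic energy. Without homogeneity there is no obvious measure to use, and the main new step is to optimize over all of them. Near the ball we construct a good measure explicitly and use a second variation in the style of Fuglede [F]. We reach this regime by continuous Steiner symmetrization. The monotonicity argument is related to the shadow systems of [CG], and the idea of stopping a flow at a small fixed distance from the optimizers is taken from Christ [C].

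In Sections 2–5, $f$ is fixed, $L(f)\le L$, and $\delta=\delta_\phi(f)$. Constants $c,C$ depend only on $n,L$, while $c_n,C_n$ depend only on $n$.

## 2. Reduction to anisotropic perimeters

For a function $h$ on $[-1,1]$, write
$$\langle h\rangle=\int h(\theta_1)\,d\sigma=c_n\int_{-1}^1h(s)(1-s^2)^{(n-3)/2}ds .$$
Put
$$g_t(s)=\frac{\phi'(\lambda_ts)}{\Psi'(\lambda_t)},\qquad M_t=g_t(1)-g_t(-1),\qquad \kappa_t=\lambda_t\Psi'(\lambda_t)-\Psi(\lambda_t)\ge0 .$$
The function $g_t$ is nondecreasing, $sg_t(s)\ge0$, and $\langle sg_t\rangle=1$. In particular $M_t\ge1$. Equality in Young's inequality gives
$$\big\langle\phi^*(\Psi'(\lambda_t)g_t)\big\rangle=\kappa_t.\tag{1}$$

Since $L(f)<\infty$, the function $a\mapsto\int\Psi(a|\nabla f^\star|)$ is continuous at $1$, so $\int\Psi(|\nabla f^\star|)=1$. Convexity gives $r|\phi'(\pm r)|\le\Phi((1+\epsilon)r)/\epsilon$. By the coarea formula,
$$\int\frac{P_t\Psi(\lambda_t)}{\lambda_t}dt=1,\qquad I:=\int P_t\Psi'(\lambda_t)\,dt\in[1,L],\qquad\int M_t\,d\pi\le2L.\tag{2}$$

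We use the following standard facts [BZ, CF]. The function $f^\star$ is admissible and $\|\nabla f^\star\|_\Psi\le\|\nabla f\|_\Psi$. For almost every level, $0<\lambda_t<\infty$, the set $E_t$ has finite perimeter with inner normal $\nu=\nabla f/|\nabla f|$, and
$$\int_{\partial^*E_t}\frac{d\mathcal H^{n-1}}{|\nabla f|}\le-\frac d{dt}|E_t|=\frac{P_t}{\lambda_t}.\tag{3}$$

For a compact convex set $K$ with support function $h_K$, let
$$p_t(K)=\frac1{P_t}\int_{\partial^*E_t}h_K(\nu)\,d\mathcal H^{n-1}.$$
The quantitative Wulff inequality of Figalli, Maggi and Pratelli [FMP1] states that
$$p_t(K)\ge v(K)\big(1+c_n\alpha(E_t,-K)^2\big),\tag{4}$$
where the right side is read as $0$ if $|K|=0$.

The next lemma is the usual level-set argument of anisotropic symmetrization.

**Lemma 1.** *Let $H\ge0$ be a Borel function on $\mathbb R^n$. Let $(K_t)$ be a measurable family of compact convex sets with $H\ge\Psi'(\lambda_t)h_{K_t}-\kappa_t$. Then*
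$$\int H(\nabla f)\,dx\ge1+I\int\big(p_t(K_t)-1\big)\,d\pi .$$

*Proof.* By (3),
$$\int_{\partial^*E_t}\frac{H(\nabla f)}{|\nabla f|}\ge P_t\Big(\Psi'(\lambda_t)p_t(K_t)-\frac{\kappa_t}{\lambda_t}\Big)=\frac{P_t\Psi(\lambda_t)}{\lambda_t}+P_t\Psi'(\lambda_t)\big(p_t(K_t)-1\big).$$
Integrate in $t$ and use (2). ∎

Put $B=(1+\delta)B_f$, so that $|B|=|\mathbb B|$. For a probability measure $\mu$ on $B$, define the compact convex set
$$\mathcal K_t(\mu)=\Big\{y:\ \Psi'(\lambda_t)\,y\cdot\xi\le\kappa_t+\int\phi(z\cdot\xi)\,d\mu(z)\ \text{ for all }\xi\Big\}.$$
The function $H(\xi)=\int\phi(z\cdot\xi/(1+\delta))\,d\mu(z)$ satisfies $\int H(\nabla f)\le1$. Applying Lemma 1 to $K_t/(1+\delta)$ gives
$$1+\delta\ge\int p_t(K_t)\,d\pi\ge\int v(K_t)\,d\pi\qquad\text{whenever }K_t\subset\mathcal K_t(\mu).\tag{5}$$

If $Z$ has law $\mu$ and $\gamma$ is a bounded random variable, Young's inequality shows that
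$$\mathbb E\,\phi^*(\Psi'(\lambda_t)\gamma)\le\kappa_t\quad\Longrightarrow\quad\mathbb E[\gamma Z]\in\mathcal K_t(\mu).\tag{6}$$

## 3. Two lemmas on the sphere

Write $\|\cdot\|$ for the $L^2(\sigma)$ norm and $\|F\|_{\rm Lip}=\|F\|_\infty+\|\nabla F\|_\infty$. Derivatives of functions on $\mathbb S$ are tangential, and integrals over $\mathbb S$ are against $\sigma$. Put $\Lambda_k=k(k+n-2)$.

For bounded $h$, define
$$T_hF(\nu)=\int h(\theta\cdot\nu)F(\theta)\,d\sigma(\theta),$$
acting componentwise on vector fields. This operator is self-adjoint and commutes with rotations. Its norms on $L^2$ and on Lipschitz functions are at most $C_n\langle|h|\rangle$.

**Lemma 2.** *Let $g=g_t$ and $M=M_t$. Then $\langle|g|\rangle\le C_n$. On spherical harmonics of degree $k\ge1$, the operator $T_g$ is multiplication by a number $m_k$ with*
$$m_1=1,\qquad|m_k|\le\min\{1,C_nM/k\}.$$
*Hence $\|T_gF\|_{H^1}\le C_nM\|F\|$. If $M\le M_0$, then $1-m_k^2\ge c(n,M_0)>0$ for all $k\ge2$.*

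*Proof.* Chebyshev's integral inequality on each half-interval gives $1=\langle|s||g|\rangle\ge\langle|s|\rangle\langle|g|\rangle$.

Let $R_k^n$ be the Legendre polynomial of degree $k$ in dimension $n$, with $R_k^n(1)=1$. For $k\ge1$ it satisfies $|R^n_k|<1$ on $(-1,1)$, and
$$(R_k^n)'=\tfrac{\Lambda_k}{n-1}R_{k-1}^{n+2},\qquad\big((1-s^2)^{\frac{n-1}2}(R_k^n)'\big)'=-\Lambda_k(1-s^2)^{\frac{n-3}2}R^n_k .$$
The Funk–Hecke formula and integration by parts give
$$m_k=\langle gR_k^n\rangle=\frac{c_n}{\Lambda_k}\int(1-s^2)^{\frac{n-1}2}(R_k^n)'\,dg=\int R_{k-1}^{n+2}\,d\varrho,$$
where $d\varrho=\frac{c_n}{n-1}(1-s^2)^{(n-1)/2}dg$. Since $m_1=\langle sg\rangle=1$, $\varrho$ is a probability measure, so $|m_k|\le1$. Bernstein's inequality $\sqrt{1-s^2}\,|(R_k^n)'|\le k$ gives $|m_k|\le C_nM/k$.

This bound proves the last assertion for all but finitely many $k$. For the remaining $k\geq 2$, choose $s_0=s_0(n,M_0)<1$ such that $\varrho([-s_0,s_0])\ge\frac12$, and use $\max_{[-s_0,s_0]}|R^{n+2}_{k-1}|<1$. ∎

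Decompose a field $W:\mathbb S\to\mathbb R^n$ as $W=w\nu+W^\top$, with $W^\top$ tangential, and put
$$Q(W)=\int\Big(\frac{n-1}2w^2+\frac12|W^\top|^2+w\operatorname{div}W^\top\Big).$$
Integration by parts gives
$$|Q(W)-Q(W')|\le C_n\|W-W'\|\big(\|W\|_{H^1}+\|W'\|_{H^1}\big).\tag{7}$$

**Lemma 3.** *There is $\epsilon_n\in(0,\frac12)$ such that, if $\|W\|_{\rm Lip}\le\epsilon_n$, then $\{\nu+W(\nu):\nu\in\mathbb S\}$ bounds a star body $\Sigma(W)$. Moreover, $|\Sigma(W)\triangle\mathbb B|\le C_n\|W\|$ and*
$$v(\Sigma(W))^n=1+n\int W\cdot\nu+nQ(W)+O_n\big(\|W\|_{\rm Lip}\|W\|\|W\|_{H^1}\big).$$

*Proof.* The map $(\nu+W)/|\nu+W|$ is Lipschitz-close to the identity, so it is a bi-Lipschitz homeomorphism of $\mathbb S$. Its Jacobian $j$ satisfies
$$j=1+\operatorname{div}W^\top+O_n(|W|^2+|\nabla W|^2),\qquad\int j=1.\tag{8}$$
In polar coordinates, $v(\Sigma(W))^n-1=\int(|\nu+W|^n-1)j$. The integral of the absolute value of this integrand is $|\Sigma(W)\triangle\mathbb B|/|\mathbb B|$. Now insert
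$$|\nu+W|^n-1=nw+\tfrac{n(n-1)}2w^2+\tfrac n2|W^\top|^2+O_n(|W|^3).\qquad∎$$

## 4. A centroid inequality with a quadratic remainder

Let $K$ be a convex body with $|K|=|\mathbb B|$, centroid $z_K$ and covariance matrix $\Gamma$. Its isotropic image is
$$\widehat K=(\det\Gamma)^{1/(2n)}\Gamma^{-1/2}(K-z_K).$$
Write its radial function as $1+u$, and set $d_0(K)=\|u\|_\infty$. The function $d_0$ is continuous in the Hausdorff metric, and $d_0(\mathbb B)=0$.

Suppose that $d_0(K)\le\frac12$. The tangent planes of $\widehat K$ have distance $(1+u)^2/\sqrt{(1+u)^2+|\nabla u|^2}\ge1-\|u\|_\infty$ from the origin. This gives the first of the following estimates, and the second follows from the resulting Lipschitz bound:
$$\|u\|_{\rm Lip}\le C_n\|u\|_\infty^{1/2},\qquad\|u\|_\infty^{n+1}\le C_n\|u\|^2.\tag{9}$$

**Proposition 4.** *There is $\eta=\eta(n,L)\in(0,\frac12)$ with the following property. If $d_0(K)\le\eta$, there is a field $V$ such that $\theta+V(\theta)\in\widehat K$ for all $\theta\in\mathbb S$,*
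$$\|V\|_{\rm Lip}\le C\|u\|_{\rm Lip},\qquad\|V\|\le C\|u\|,\qquad\Big|\int V\cdot\theta\Big|\le C\|u\|^2,\tag{10}$$
*and the fields $W_t=T_{g_t}V$ satisfy $\|W_t\|_{\rm Lip}\le\epsilon_n/2$ and*
$$\int v(\Sigma(W_t))\,d\pi\ge1+c\|u\|^2.$$

*Proof.* Put $\varepsilon=\|u\|_{\rm Lip}$. We will choose an integer $N=N(n,L)\ge3$, and then take $\eta$ small. In this proof, $C$ and implied constants depend only on $n,N$.

Expand $u=\sum u_k$ in spherical harmonics. The normalization of $\widehat K$ says that $\int(1+u)^n=1$ and that $(1+u)^{n+k}$ is orthogonal to the harmonics of degree $k$ for $k=1,2$. Therefore
$$u_0=-\tfrac{n-1}2\|u\|^2+O(\varepsilon\|u\|^2),\qquad\|u_1\|+\|u_2\|=O(\|u\|^2).\tag{11}$$

*Step 1: the field.* Put
$$X=\sum_{k\ge3}a_k\nabla u_k,\qquad a_k=\begin{cases}1/k,&k\le N,\\ N/\Lambda_k,&k>N.\end{cases}$$
The field $X$ differs from $N\nabla(-\Delta)^{-1}(u-u_0)$ in finitely many modes. Schauder estimates give $\|X\|_{C^1}\le C\varepsilon$, and $L^2$ estimates give $\|X\|_{H^1}\le C\|u\|$. Define
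$$\Theta=\frac{\theta+X}{|\theta+X|},\qquad V=(1+u\circ\Theta)\Theta-\theta .$$
Then $\theta+V\in\partial\widehat K$ and $\|V\|_{\rm Lip}\le C\varepsilon$. Since $|u\circ\Theta-u|\le C\varepsilon|X|$, we have $V=u\theta+X+O(\varepsilon|X|)$. With (11), this yields
$$\Big\|V-\sum_{k\ge3}V_k\Big\|\le C\varepsilon\|u\|,\qquad V_k:=u_k\theta+a_k\nabla u_k.\tag{12}$$

*Step 2: the linear term.* Changing variables by $\Theta$ and using (8) gives
$$u_0=\int u\circ\Theta+\int u\operatorname{div}X+O(\varepsilon\|u\|^2).$$
Also $1+V\cdot\theta=(1+u\circ\Theta)(1+|X|^2)^{-1/2}$. Together with (11), these identities give
$$\int V\cdot\theta=\sum_{k\ge3}b_k\|u_k\|^2+O(\varepsilon\|u\|^2),\qquad b_k=a_k\Lambda_k-\frac{a_k^2\Lambda_k}2-\frac{n-1}2.\tag{13}$$
The $b_k$ are bounded, so (10) is proved. Explicitly,
$$b_k=\frac{(k-1)(2k+n-2)}{2k}\ge2\quad(3\le k\le N),\qquad b_k\ge N-\frac n2\quad(k>N).$$
Direct substitution shows that $Q(V_k)=-b_k\|u_k\|^2$.

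*Step 3: the quadratic term.* Fix $t$, and write $T=T_{g_t}$, $M=M_t$, $W=TV$. By Lemma 2,
$$\|W\|_{\rm Lip}\le C\varepsilon,\quad\|W\|\le C\|u\|,\quad\|W\|_{H^1}\le CM\|u\|,\quad\int W\cdot\nu=\int V\cdot\theta.\tag{14}$$

The components of $\nabla u_k+ku_k\theta$ are spherical harmonics of degree $k-1$. Those of $\nabla u_k-(k+n-2)u_k\theta$ have degree $k+1$. Indeed, these fields are the restrictions to $\mathbb S$ of the gradients of the harmonic functions $r^ku_k$ and $r^{2-n-k}u_k$.

It follows that $TV_k$ is a linear combination of $u_k\theta$ and $\nabla u_k$. Such fields are $Q$-orthogonal for different $k$. By (7), (12) and Lemma 2,
$$Q(W)=\sum_{k\ge3}Q(TV_k)+O(M\varepsilon\|u\|^2).$$

For $k\le N$, the choice $a_k=1/k$ gives $TV_k=m_{k-1}V_k$, and hence
$$Q(TV_k)=-m_{k-1}^2b_k\|u_k\|^2.$$
For $k>N$, we have $\|V_k\|^2=(1+N^2/\Lambda_k)\|u_k\|^2\le2\|u_k\|^2$. Thus (7) and Lemma 2 give
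$$|Q(TV_k)|\le C_1M\|u_k\|^2,$$
where $C_1$ depends on $n$ but **not on $N$**.

*Step 4: conclusion.* By Lemma 3 and (14), the number $v(\Sigma(W))^n-1$ is both $O(\varepsilon)$ and $O(M\|u\|^2)$. Taking the $n$th root therefore costs only $O(M\varepsilon\|u\|^2)$. We obtain
$$v(\Sigma(W))\ge1+2\sum_{k=3}^N(1-m_{k-1}^2)\|u_k\|^2+\Big(N-\frac n2-C_1M\Big)\sum_{k>N}\|u_k\|^2-CM\varepsilon\|u\|^2.$$

Choose $N\ge n/2+2C_1L+3$ and integrate against $\pi$. By (2), $\pi\{M_t\le4L\}\ge\frac12$. On this set the factors $1-m_{k-1}^2$ are bounded below by Lemma 2, and elsewhere they are nonnegative. Hence
$$\int v(\Sigma(W_t))\,d\pi\ge1+c\sum_{k\ge3}\|u_k\|^2-2CL\varepsilon\|u\|^2.$$
By (9) and (11), the proposition follows when $\eta$ is small. ∎

For a compactly supported probability measure $\mu$, let
$$C_t(\mu)=\{\mathbb E[\gamma Z]:\ Z\sim\mu,\ \gamma\sim g_t(\theta_1)\},$$
where $\theta\sim\sigma$ and all couplings are allowed. The couplings form a weakly compact convex set, so $C_t(\mu)$ is compact and convex. Define
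$$J(K)=\sup_\mu\int v(C_t(\mu))\,d\pi,$$
where $\mu$ ranges over probability measures on $K$. The functional $J$ is invariant under volume-preserving affine maps. By (1), (5) and (6),
$$1+\delta\ge J(B).\tag{15}$$

In Proposition 4, take $Z=\theta+V(\theta)$ and $\gamma=g_t(\theta\cdot\nu)$. Then $\mathbb E[\gamma Z]=\nu+W_t(\nu)$, so $C_t(\mu)\supset\Sigma(W_t)$ for the law $\mu$ of $Z$. Thus
$$J(K)\ge1+c\|u\|^2\qquad\text{if }d_0(K)\le\eta.\tag{16}$$

**Proposition 5.** *If $|K|=|\mathbb B|$ and $d_0(K)\ge\eta$, then $J(K)\ge1+c$.*

*Proof.* In any orthogonal coordinates, write $K=\{(y,m(y)+z):|z|\le l(y)\}$, where $y$ ranges over the projection of $K$. The convex bodies
$$K^\tau=\{(y,\tau m(y)+z):|z|\le l(y)\},\qquad0\le\tau\le1,$$
have equal volume and form a continuous path between $K$ and its Steiner symmetral. We claim that $J(K^\tau)\le J(K)$.

Let $Z=(Y,\tau m(Y)+U)$ have law $\mu$ on $K^\tau$. Let $\zeta$ be an independent random sign with mean $\tau$. Then
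$$\widetilde Z=(Y,m(Y)+\zeta U)$$
takes values in $K$. Its law $\widetilde\mu$ does not depend on $t$.

Consider two points $\mathbb E[\gamma_+Z]$ and $\mathbb E[\gamma_-Z]$ of $C_t(\mu)$ on the same vertical line. By gluing the couplings, realize $\gamma_+,\gamma_-,Z$ on one probability space, with $\zeta$ independent of all three. Both $\gamma_\zeta$ and $\gamma_{-\zeta}$ have the law of $g_t(\theta_1)$. The points $\mathbb E[\gamma_{\pm\zeta}\widetilde Z]\in C_t(\widetilde\mu)$ lie on that same vertical line, and their heights differ by
$$\mathbb E\big[\zeta(\gamma_+-\gamma_-)(m(Y)+\zeta U)\big]=\mathbb E\big[(\gamma_+-\gamma_-)(\tau m(Y)+U)\big].$$
This is the original height difference. Every vertical chord of $C_t(\widetilde\mu)$ is therefore at least as long as the corresponding chord of $C_t(\mu)$. Fubini's theorem proves the claim.

Finitely many Steiner symmetrizations bring $K$ arbitrarily close to $\mathbb B$. By continuity, the concatenated path contains a body $K'$ with $d_0(K')=\eta$. By (16) and (9), $J(K)\ge J(K')\ge1+c\eta^{n+1}$. ∎

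## 5. Proofs of Theorems B and C

**Proof of Theorem B.** If $d_0(B)\ge\eta$, then $\delta\ge c$ by (15) and Proposition 5. This suffices because $\alpha\le2$.

Otherwise, replace $f$ by a suitable $f\circ A$, $A\in SL(n)$, so that
$$B=z_0+\widehat B.$$
Take $u,V,W_t$ from Proposition 4, and let $\mu$ be the law of $Z=z_0+\theta+V(\theta)$. By (1) and (6),
$$K_t:=\langle g_t\rangle z_0+\operatorname{conv}\Sigma(W_t)\subset\mathcal K_t(\mu).$$
We have $\frac12\mathbb B\subset\Sigma(W_t)\subset2\mathbb B$. Put $e_t=v(K_t)-v(\Sigma(W_t))\in[0,2]$. Then (4), (5) and Proposition 4 give
$$\delta\ge c\|u\|^2+\int\big(e_t+c\,\alpha(E_t,-K_t)^2\big)\,d\pi.\tag{17}$$
By Lemma 3, $\alpha(-K_t,\mathbb B)\le C(\|u\|+e_t)$. The triangle inequality now gives $\int\alpha(E_t,\mathbb B)^2d\pi\le C\delta$. Undoing the linear map completes the proof. ∎

**Proof of Theorem C.** *1 implies 2.* If $\delta=0$, we are in the second case above, and (17) gives $u=0$. Thus $V=0$ and $B_f=z_0+\mathbb B$. We show that $z_0=0$.

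Suppose that $a=|z_0|>0$. If $\phi>0$ on $(0,\infty)$, take
$$\nu=-z_0/a,\qquad\gamma=g_t(\theta\cdot\nu)\mathbf 1_{\{\theta\cdot\nu\notin(0,a)\}}.$$
Since $\phi^*\ge0=\phi^*(0)$, (6) applies. Since $g_t(s)(s-a)<0$ on $(0,a)$,
$$\mathbb E[\gamma Z]\cdot\nu>\langle g_t(s)(s-a)\rangle=h_{K_t}(\nu).$$
Thus the convex set $\mathcal K_t(\mu)$ strictly contains the ball $K_t$ of radius one, for almost every $t$. This contradicts (5). If instead $\phi>0$ on $(-\infty,0)$, use $\nu=z_0/a$ and the interval $(-a,0)$.

Hence $B_f=\mathbb B$, and $\int\Psi(|\nabla f|)=\int G_f\,d\sigma\le1$. Together with the Euclidean Pólya–Szegő inequality, this proves 2.

*2 implies 3.* We may assume that $A$ is the identity. Apply Lemma 1 with $H=\Psi(|\cdot|)$ and $K_t=\mathbb B$. Since $\int H(\nabla f)\le1$, equality holds throughout its proof and $p_t(\mathbb B)=1$ for almost every $t$. So $E_t$ is a ball, and $\Psi$ is affine between $\lambda_t$ and $|\nabla f(x)|$ for almost every $x\in\partial^*E_t$.

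If $\Psi$ is affine on $[r_1,r_2]$ with $0<r_1<r_2$, then so is each convex function $r\mapsto\phi(rs)$, $|s|\le1$. The intervals $s[r_1,r_2]$ overlap as $s$ varies, so $r_2\le r_\phi$. This proves 3.

*3 implies 1.* For $\theta\in\mathbb S$, condition 3 gives $\phi(\theta\cdot\nabla f)/|\nabla f|=\phi(\lambda_t\theta\cdot\nu)/\lambda_t$ on $\partial^*E_t$. By the coarea formula and (2), $G_f(\theta)=1$. Hence $B_f=\mathbb B$.

For the last assertion, work in the coordinates of 3. If $0<t_1<t_2<\operatorname{ess\,sup}f$, then
$$|\{t_1<f\le t_2,\ \nabla f\ne0\}|=\int_{t_1}^{t_2}\frac{P_t}{\lambda_t}dt=|\{t_1<f^\star\le t_2\}|=|\{t_1<f\le t_2\}|.$$
So $\nabla f\ne0$ almost everywhere between these levels. By the coarea formula, $a(t)=|E_t|$ and $b(t)=\int_{E_t}x\,dx$ are locally absolutely continuous. Since $b/a$ is the centre of $E_t$,
$$a'=-P_t/\lambda_t,\qquad b'=-(b/a)P_t/\lambda_t.$$
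Thus $(b/a)'=0$, and the balls $E_t$ are concentric. ∎

## 6. Proof of Theorem A

Assume (Q). Then $\phi(2s)\le2^{q+1}\phi(s)$, so $L(f)\le C(n,q)$. All constants now depend only on $n,q$.

Condition (Q) and the identity $\langle sg_t\rangle=1$ also give
$$0\le s\phi'(s)\le(q+1)\phi(s),\qquad M_t\le C.$$
Moreover, $g_t$ is locally Lipschitz away from $0$, with $|s|g_t'(s)\le q|g_t(s)|$. Hence $sg_t(s)$ is $C$-Lipschitz on $[-1,1]$.

Estimate (17) controls the shape of $B_f$. The next lemma is used to control its position.

**Lemma 6.** *For almost every $t$ and every $\tau\in(0,\frac14]$, there is a bounded function $h$ on $[-1,1]$ such that*
$$\langle|h|\rangle\le C\tau,\qquad|\langle sh\rangle|\le C\tau^2,\qquad|\langle h\rangle|\ge c\tau,\qquad\big\langle\phi^*(\Psi'(\lambda_t)(g_t+h))\big\rangle\le\kappa_t .$$

*Proof.* Drop the index $t$. Replacing $\phi(s)$ by $\phi(-s)$ if necessary, assume that $g(1)=\max|g|\ge1$. Then $g(\frac12)\ge2^{-q}$. Put $g_+=g\mathbf 1_{(0,1]}$. For $b\in[\tau,\frac12]$, define
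$$h(s)=\begin{cases}g_+(s-\tau)-g(s)\le0,&0<s<b,\\ g(s+\tau)-g(s)\ge0,&b<s<\frac12,\\0,&\text{otherwise.}\end{cases}$$
The density of $\theta_1$ is bounded above and below by positive constants on $[0,\frac12]$. Also
$$\int_0^b|h|\,ds=\int_{b-\tau}^bg\,ds,\qquad\int_b^{1/2}h\,ds=\int_{1/2}^{1/2+\tau}g\,ds-\int_b^{b+\tau}g\,ds.\tag{18}$$
Hence $\langle|h|\rangle\le C\tau$.

Let
$$F(b)=\frac{\langle\phi^*(\Psi'(\lambda)(g+h))\rangle-\kappa}{\lambda\Psi'(\lambda)}.$$
For each $s$, we have $\Psi'(\lambda)(g+h)(s)\in\partial\phi(\lambda s')$ for some $s'$ with $|s'-s|\le\tau$. The subgradient inequalities for $\phi^*$ therefore give
$$\langle sh\rangle\le F(b)\le\langle sh\rangle+\tau\langle|h|\rangle .$$

The function $F$ is continuous and $F(\frac12)\le0$. Choose the least $b\in[\tau,\frac12]$ with $F(b)\le0$. Then
$$-\tau\langle|h|\rangle\le\langle sh\rangle\le0.$$
For $b>\tau$, the lower bound follows from $F(b)=0$. For $b=\tau$, it holds because $h$ is negative only on $(0,\tau)$.

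It remains to bound $\langle h\rangle$. The function $(s/b-1)h(s)$ is nonnegative, so
$$-\langle h\rangle\ge\langle(s/b-1)h\rangle\ge c\int_0^{b/2}|h|\,ds=c\int_{b/2-\tau}^{b/2}g_+\,ds\ge c\tau g(b/4)\ge c\tau g(2b).$$
In particular $\langle h\rangle\le0$. By (18), this implies $g(\frac12)-g(2b)\le Cg(b)$. Hence $g(2b)\ge c$, which finishes the proof. ∎

**Lemma 7.** *Let $\varphi\in C^1(0,\infty)$ be convex, with $0\le\varphi'(ar)\le a^q\varphi'(r)$ for $a\ge1$. There are $x_0,C_0>0$, depending only on $q$, such that for $|x|\le x_0$ and $r,\lambda>0$,*
$$\varphi(r)+xr\varphi'(r)\ge\varphi(\lambda)-\lambda\varphi'(\lambda)+(1+x-C_0x^2)\,r\varphi'(\lambda).$$

*Proof.* Put
$$\beta(r)=\varphi(r)-\varphi(\lambda)-\varphi'(\lambda)(r-\lambda)\ge0,\qquad \Delta=\varphi'(r)-\varphi'(\lambda).$$
We must show that $\beta(r)+xr\Delta\ge-C_0x^2r\varphi'(\lambda)$. Let $r'=r(1-2|x|\operatorname{sgn}\Delta)$. The hypothesis gives
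$$|\varphi'(r')-\varphi'(r)|\le C|x|\varphi'(r)\le C|x|(\varphi'(\lambda)+|\Delta|).$$
Since $\beta$ is convex and nonnegative,
$$\beta(r)\ge\beta'(r')(r-r')\ge2|x|r\big(|\Delta|-C|x|(\varphi'(\lambda)+|\Delta|)\big).$$
For $C|x|\le\frac12$, this is at least $|x|r|\Delta|-2Cx^2r\varphi'(\lambda)$. ∎

**Proof of Theorem A.** First suppose that $\delta\le\delta_0$, where $\delta_0=\delta_0(n,q)$ is small. We are then in the second case of the proof of Theorem B, and we keep its notation. By (17), $\|u\|^2\le C\delta$. Since $0\in B$, we have $|z_0|\le2$.

*Step 1: $|z_0|^2\le C\delta$.* Assume $z_0\neq0$. Fix $t$ and take $h$ from Lemma 6. Let $e$ be the unit vector in the direction of $\langle h\rangle z_0$, and put $\chi(\nu)=(1+e\cdot\nu)/2\in[0,1]$.

By convexity of $\phi^*$, (6) applies to $\gamma=(g_t+\chi(\nu)h)(\theta\cdot\nu)$. Thus $\mathcal K_t(\mu)$ contains all points $\langle g_t\rangle z_0+\nu+\widetilde W(\nu)$, where
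$$\widetilde W=W_t+\chi\,\big(\langle h\rangle z_0+\langle sh\rangle\nu+T_hV\big).$$
We have $\|\widetilde W-W_t\|_{\rm Lip}\le C\tau$, so Lemma 3 applies for small $\tau$. By (10) and (14), $\|\widetilde W\|_{H^1}\le C(\|u\|+\tau)$ and
$$\int\widetilde W\cdot\nu\ge\frac{|\langle h\rangle||z_0|}{2n}-C\big(\|u\|^2+\tau^2+\tau\|u\|\big).$$
Consequently,
$$v(\mathcal K_t(\mu))^n\ge1+c\tau|z_0|-C\tau^2-C\|u\|^2.$$
Take $\tau$ to be a sufficiently small fixed multiple of $|z_0|$. Then (5) gives $(1+\delta)^n\ge1+c|z_0|^2-C\delta$, as required.

*Step 2: the radial function of $B_f$.* Write it as $1+w$. Since
$$(1-2|z_0|)\widehat B\subset(1+\delta)B_f\subset(1+2|z_0|)\widehat B,$$
we have $|w-u|\le C\sqrt\delta$. Also $\int(1+w)^n=(1+\delta)^{-n}$. Hence
$$\|w\|^2\le C\delta,\qquad\Big|\int w\Big|\le C\delta.\tag{19}$$
By (9), $\|w\|_\infty$ is as small as we wish when $\delta_0$ is small.

*Step 3: splitting off the Euclidean energy.* Define
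$$H(\xi)=\int\big[\phi(\theta\cdot\xi)+2w(\theta)(\theta\cdot\xi)\phi'(\theta\cdot\xi)\big]\,d\sigma(\theta).$$
This is nonnegative once $2(q+1)\|w\|_\infty\le1$. By convexity,
$$\Psi(|\xi|)+H(\xi)\le2\int\phi\big((1+w(\theta))\,\theta\cdot\xi\big)\,d\sigma(\theta).$$
Since $(1+w(\theta))\theta\in B_f$, it follows that
$$\int\Psi(|\nabla f|)\,dx+\int H(\nabla f)\,dx\le2.\tag{20}$$

We now bound the second integral from below. For $\xi=r\nu$, apply Lemma 7 with $\varphi(r)=\phi(r\theta\cdot\nu)$, $x=2w(\theta)$ and $\lambda=\lambda_t$. Integrating in $\theta$ gives
$$H(r\nu)\ge r\Psi'(\lambda_t)k_t(\nu)-\kappa_t,\qquad k_t=1+T_{sg_t}(2w-4C_0w^2).$$
The kernel $sg_t(s)$ is $C$-Lipschitz and has mean one. By (19),
$$\int k_t\ge1-C\delta,\qquad|k_t-1|\le\ell,\qquad|k_t(\nu)-k_t(\theta)|\le\ell|\nu-\theta|,$$
where $\ell=C\sqrt\delta$.

Let $F_t=\{y:y\cdot\nu\le k_t(\nu)\text{ for all }\nu\in\mathbb S\}$. For small $\delta_0$ we have $k_t-\ell^2\ge\frac12$, so
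$$(k_t(\theta)-\ell^2)\,\theta\cdot\nu\le k_t(\theta)-\ell^2-\tfrac14|\theta-\nu|^2\le k_t(\theta)-\ell|\theta-\nu|\le k_t(\nu).$$
Thus the radial function of $F_t$ is at least $k_t-\ell^2$. Jensen's inequality gives $v(F_t)\ge1-C\delta$.

Since $h_{F_t}\le k_t$ on $\mathbb S$, Lemma 1 and (4) yield $\int H(\nabla f)\ge1-C\delta$. By (20), $\int\Psi(|\nabla f|)\le1+C\delta$. Convexity of $\Psi$ gives $\|\nabla f\|_\Psi\le1+C\delta$. Therefore $D_\phi(f)\le C\delta$.

*Step 4: large deficits.* If $\delta>\delta_0$, then $\min\{D_\phi(f),1\}\le\delta/\delta_0$.

If $\phi$ is even, $B_f$ is origin-symmetric. By John's theorem, after a change of variables in $SL(n)$ it contains $(\sqrt n(1+\delta))^{-1}\mathbb B$. Averaging $G_f$ over the boundary of this ball gives $\|\nabla f\|_\Psi\le\sqrt n(1+\delta)\le C\delta$. ∎

## 7. Applications and optimality

In this section we drop the normalization $\|\nabla f^\star\|_\Psi=1$. For $1\le p<\infty$, Theorem A and Jensen's inequality give
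$$(1-c)\|\nabla f^\star\|_p+c\inf_A\|\nabla(f\circ A)\|_p\ \le\ \mathcal E_p(f)\ \le\ \inf_A\|\nabla(f\circ A)\|_p,\tag{21}$$
with $c=c(n,p)>0$. Passing to $|f|$ shows that (21) also holds for sign-changing functions.

For $p=1$, (21) extends to nonzero $f\in BV(\mathbb R^n)$, with total variations in place of gradient norms and $G_f(z)=|z\cdot Df|(\mathbb R^n)$. Indeed, for mollifications $f_j$, the norms $G_{f_j}$ converge to the norm $G_f$ uniformly on $\mathbb S$. The total variation of $f\circ A$ is a fixed multiple of $\int G_f(A\theta)\,d\sigma$. Hence both $\mathcal E_1$ and the infimum in (21) converge. Finally, $f_j^\star\to f^\star$ in $L^1$, and total variation is lower semicontinuous.

**Proof of Corollary D.**

(a) By definition [LYZ], $\Pi^*_\phi K$ is the set of $z$ with
$$\int_{\mathbb S}\phi\big(z\cdot\nu/h_K(\nu)\big)h_K(\nu)\,dS_K(\nu)\le n|K|,$$
where $S_K$ is the surface area measure. Scale so that $|K|=1$, and let $f(x)=(1-\|-x\|_K)_+$. Then $B_f=\Pi_\phi^*K$ and $B_{f^\star}=\Pi^*_\phi K^\star$. All level sets are dilates of $-K$ up to null sets, and after normalization $L(f)$ depends only on $n,\phi$. Apply Theorem B.

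(b) Here $\Pi^*E=\{z:\frac12\int_{\partial^*E}|z\cdot\nu|\le1\}$. With $P$ denoting perimeter, (21) for $\mathbf 1_E$ gives
$$\Big(\frac{|\Pi^*E^\star|}{|\Pi^*E|}\Big)^{1/n}-1\ge c\inf_A\Big(\frac{P(AE)}{P(E^\star)}-1\Big).$$
The quantitative isoperimetric inequality, which is (4) for the ball, bounds the right side below by $c\mathcal A(E)^2$.

For convex bodies in dimension $n\ge4$ with small isoperimetric deficit, Fuglede [F] bounds the normalized Hausdorff distance to a ball by a constant times the deficit to the power $2/(n+1)$. Since $d\le\log n$ always, the second assertion follows.

(c) For $\|f\|_{n'}=1$, the main theorem of [FMP2] gives
$$|Df|(\mathbb R^n)-n|\mathbb B|^{1/n}\ge c_n\inf_g\Big(\int|f-g|^{n'}\Big)^2,$$
where $g$ ranges over multiples of indicators of balls with $\|g\|_{n'}=1$. Apply this to each $f\circ A$ in (21), and apply the Sobolev inequality to $f^\star$.

(d) Let $S_0$ be defined like $S$, with $\|\nabla f\|_p$ in place of $\mathcal E_p(f)$. By (21) and rearrangement, $S$ and $S_0$ agree on balls. Fusco and Zhang [FZ] proved that
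$$S_0(\Omega)\ge(1+c\,\alpha(\Omega,\mathbb B)^2)S_0(\Omega^\star).$$
Thus every competitor $f$ and every $A\in SL(n)$ satisfy
$$\|\nabla(f\circ A)\|_p^p\ge(1+c\mathcal A(\Omega)^2)S_0(\Omega^\star),\qquad\|\nabla f^\star\|_p^p\ge S_0(\Omega^\star).$$
Insert these bounds in (21).

The affine $p$-capacity of $K$ is the infimum of $\mathcal E_p(f)^p$ over $f\in C_c^\infty$ with $f\ge1$ on $K$. The same argument applies, using
$$\operatorname{cap}_p(K)\ge(1+c\,\alpha(K,\mathbb B)^2)\operatorname{cap}_p(K^\star).$$
This is the theorem of [M], stated for compact sets in [MS, §2]. ∎

**Optimality of the exponents.** Let $\Xi_\epsilon$ be the flow of a smooth, compactly supported, divergence-free field that equals $\nabla Y$ on $2\mathbb B$, where $Y$ is a nonzero homogeneous harmonic cubic. For a radial nonincreasing $f_0$, the function $f_\epsilon=f_0\circ\Xi_\epsilon$ has rearrangement $f_0$.

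After a change of variables, $\|\nabla f_\epsilon\|_p$ is seen to be smooth in $\epsilon$. It is minimal at $\epsilon=0$, so both deficits are $O(\epsilon^2)$. The level spheres inside $\mathbb B$ are perturbed to first order by a harmonic of degree three. Ellipsoids produce only degrees at most two to first order. These level sets therefore have $\mathcal A$ of order $|\epsilon|$.

Taking $f_0$ to be a cone, $\mathbf 1_{\mathbb B}$, or the relevant extremal for the ball shows that the exponent $2$ cannot be lowered in Theorem B or Corollary D. The exponent $(n+1)/2$ is optimal by the example in [B].

**A finiteness hypothesis is needed.** Let $\phi(s)=\cosh s-1$. Let $f_0$ be radial and decreasing, vanishing outside $\mathbb B$, with
$$|\nabla f_0|=\begin{cases}n\log\frac1{|x|}-2\log\log\frac1{|x|},&|x|<\rho,\\ \rho,&\rho<|x|<1.\end{cases}$$
For small $\rho$ we have $\int\phi(|\nabla f_0|)<\frac12$, whereas $\int_{|x|<\rho}\Psi(a|\nabla f_0|)=\infty$ for every $a>1$.

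Compose $f_0$ with a volume-preserving diffeomorphism that is $C^1$-close to the identity and supported in the annulus $\rho<|x|<1$. The resulting $f$ has $B_f=B_{f^\star}=\mathbb B$, although its level sets need not be ellipsoids. So $L(f)<\infty$ cannot be dropped from Theorems B and C. Some such condition is also needed in [LX, Theorem 2.4], whose proof uses that $G_f=1$ on $\partial B_f$.
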